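\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide,mathtools,amssymb,amsthm,enumerate,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Le}{\mathcal{L}}
\newcommand{\Cut}{\mathcal{C}}
\newcommand{\Reg}{\mathcal{R}_1}
\newcommand{\Ex}{\mathcal{E}}
\newcommand{\geo}{\mathrm{Geo}}
\newcommand{\Tan}{\mathrm{Tan}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\M}{\textup{(M)}}
\newcommand{\Mac}{\textup{(M$_{ac}$)}}
\newcommand{\Uq}{\textup{(U)}}
\renewcommand{\d}{\,\mathrm{d}}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}
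\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{On metric measure spaces of dimension less than two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an $MCP(K,N)$-space in which optimal maps exist between absolutely continuous measures is a one-dimensional manifold (possibly with boundary) as soon as some set of positive measure has zero two-dimensional Hausdorff measure. The same holds if the real line is one of the tangents at each point of a set of positive measure. This applies to essentially non-branching $MCP(K,N)$-spaces and to very strict $CD(K,N)$-spaces. It extends a theorem of Schultz, who assumed an open set isometric to an interval, and the exponent two is optimal. The proof rests on a dimension gap valid in every $MCP(K,N)$-space, branching or not: outside countably many geodesics, the reference measure is absolutely continuous with respect to $\Ha^2$, and every open set of Hausdorff dimension less than two is a one-dimensional manifold. We also show that in a very strict $CD(K,N)$-space a single point whose only tangent is the real line does not force one-dimensionality.
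\end{abstract}
\maketitle

\section{Introduction}
Optimal mass transportation gives a meaning to lower Ricci curvature bounds on metric measure spaces, through the curvature dimension condition $CD(K,N)$ of Lott and Villani \cite{LV} and Sturm \cite{Sturm}, and through the weaker measure contraction property $MCP(K,N)$ \cite{Ohta,Sturm}. These conditions allow Finsler structures and branching geodesics, and no isometric splitting theorem is available for them. For this reason, even the structure of their low-dimensional examples is not evident.

The present paper shows that such spaces have no dimensions between one and two. Suppose that optimal maps exist between absolutely continuous measures on an $MCP(K,N)$-space. We prove that the whole space is a one-dimensional manifold if some set of positive measure is $\Ha^2$-null, or if every point of some set of positive measure has at least one $\Ha^2$-null tangent (Theorem \ref{main} and Corollary \ref{maincor}). With no assumption on optimal maps, the reference measure is the sum of a part carried by countably many geodesics and a part that is absolutely continuous with respect to $\Ha^2$ (Theorem \ref{gap}). Moreover, every $MCP(K,N)$-space of Hausdorff dimension less than two, in particular every one with $N<2$, is a line, a half-line, a segment or a circle (Corollary \ref{gapcor}).

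For Ricci limit spaces, the classification below dimension two is due to Honda \cite{Honda}; see also Chen \cite{Chen}. Kitabeppu and Lakzian \cite{KL} extended it to $RCD^*(K,N)$-spaces. In both settings almost every tangent is known to be Euclidean, so that low dimension immediately produces a point with tangent $\R$. Schultz \cite{Schultz} removed the Riemannian assumption from the second half of the argument. He showed that existence of optimal maps and an open set isometric to an interval force the space to be a one-dimensional manifold. If the maps are unique and the space is locally doubling, one point whose only tangent is $\R$ is enough. Some assumption on optimal maps is necessary, by examples of Ketterer and Rajala \cite{KR} for $MCP(0,3)$ and of Magnabosco \cite{Mag} for $CD(0,N)$. The latter answer \cite[Question 1]{Schultz} negatively. In another direction, Magnabosco, Mondino and Rossi \cite{MMR} and Li \cite{Li} proved rectifiability results for $MCP(K,N)$-spaces with finite $N$-dimensional density. Here we assume no density bound, and no relation between $N$ and the dimension of the space.

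Our main task is thus to produce linear tangents from an assumption on size alone. The idea is as follows. Contracting the measure towards a point $p$ gives a radial derivative $b_p$ which satisfies a Laplacian comparison. Where two such derivatives are independent, a theorem of De Philippis and Rindler \cite{DPR} makes the measure at least two-dimensional. Elsewhere they all agree up to sign. This rigidity yields a strong maximum principle for the excess function, which survives blow-up at density points and leaves only lines and half-lines as tangents.

To pass from tangents to the whole space we use the transport argument of \cite{Schultz}, run at local cut points. This gives a statement (Theorem \ref{cut}) containing the three theorems of that paper. For essentially non-branching spaces we also weaken the hypothesis at a single point (Theorem \ref{point}). Whether the single point theorem holds in very strict $CD(K,N)$-spaces was left open in \cite{Schultz}. Example \ref{cusp} shows that it does not.

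\section{Preliminaries}
Throughout, $(X,d)$ is a complete, separable and locally compact length space with more than one point. Hence it is proper and geodesic. The Borel measure $\m$ is locally finite with $\spt\m=X$, and on arbitrary sets it denotes the associated outer measure. We write $d_p=d(p,\cdot)$, and $\Ha^2$ for the two-dimensional Hausdorff measure. Geodesics are length minimising, $\geo(X)$ is the space of constant speed geodesics on $[0,1]$, and $e_t(\gamma)=\gamma_t$. An open set is called a \emph{one-dimensional manifold} if each of its points is the centre of a ball isometric to an interval of $\R$. Thus boundary points are allowed. If $X$ itself is one, then it is a line, a half-line, a segment or a circle.

\subsection{Optimal mass transportation}
We consider compactly supported probability measures $\mu_0,\mu_1$ and the cost $d^2$. Any two pairs $(a,b),(a',b')$ in the support of an optimal plan satisfy
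\begin{equation}\label{mono}
d^2(a,b)+d^2(a',b')\le d^2(a,b')+d^2(a',b).
\end{equation}
A plan is \emph{induced by a map} if it equals $(\mathrm{id},T)_\#\mu_0$ for a Borel map $T$. We use three conditions, listed from weakest to strongest.
\begin{itemize}
\item[\Mac] If $\mu_0,\mu_1\ll\m$, then some optimal plan is induced by a map.
\item[\M] If $\mu_0\ll\m$, then some optimal plan is induced by a map.
\item[\Uq] If $\mu_0\ll\m$, then the optimal plan is unique and induced by a map.
\end{itemize}

\subsection{Ricci curvature lower bounds}
Let $K\in\R$ and $N\in(1,\infty)$. We use Ohta's definition of $MCP(K,N)$ \cite{Ohta}. The condition becomes weaker as $K$ decreases, so it is enough to recall it for $K<0$. For every $p\in X$ and every Borel set $A$ with $0<\m(A)<\infty$, it requires a measure $\pi$ on the geodesics starting from $p$ such that $(e_1)_\#\pi=\m|_A$ and
\[
(e_t)_\#\Big(t\Big(\frac{\sinh t\theta}{\sinh\theta}\Big)^{N-1}\pi\Big)\le\m
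\quad\text{for } t\in[0,1],\qquad \theta(\gamma)=d(\gamma_0,\gamma_1)\sqrt{\tfrac{-K}{N-1}}.
\]
Since $\sinh t\theta\ge t^{1+\theta}\sinh\theta$, there is $n=n(K,N)>1$ such that every $p$ has a measure $\pi^p$ on the geodesics starting from $p$ with
\begin{equation}\label{mcp}
(e_1)_\#\pi^p=\m|_{B(p,1)},\qquad (e_t)_\#\pi^p\le t^{-n}\m\quad\text{for } t\in(0,1].
\end{equation}
In particular $\m(B(p,2r))\le2^n\m(B(p,r))$ for $r\le\frac12$, so the Lebesgue differentiation theorem holds for functions and measures. Furthermore, \emph{$\m$-almost every point is an interior point of a geodesic}. Indeed, for $t<1$ the compact set $\{\gamma_t:\gamma_0=p,\ d(p,\gamma_1)\le1\}\subset B(p,1)$ has measure at least $t^n\m(B(p,1))$. Letting $t\to1$ proves the claim on
\[
\Omega_p\coloneqq B(p,1)\setminus\{p\},
\]
and countably many of these sets cover $X$.

The space is a \emph{very strict $CD(0,N)$-space} if, for all compactly supported $\mu_0,\mu_1\ll\m$, there is a probability measure $\pi$ on $\geo(X)$ with the following properties. The plan $(e_0,e_1)_\#\pi$ is optimal between $\mu_0$ and $\mu_1$, and for every bounded Borel function $F\ge0$ with $\int F\d\pi=1$ the function
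\[
t\mapsto\int\rho_t^{1-1/N}\d\m
\]
is concave on $[0,1]$. Here $\rho_t$ is the density of the absolutely continuous part of $(e_t)_\#(F\pi)$. See \cite{Schultz2019} for general $K$.

Very strict $CD(K,N)$-spaces satisfy \Mac{} and $CD(K,N)$ \cite{Schultz2019}, and $CD(K,N)$ implies $MCP(K,N)$ \cite{Rajala2012}. Essentially non-branching $MCP(K,N)$-spaces satisfy \Uq{} \cite{CM}.

\subsection{Gromov--Hausdorff tangents}
The set $\Tan(X,x)$ consists of the pointed Gromov--Hausdorff limits of $(X,d/r_j,x)$ along sequences $r_j\to0$. If $X$ is locally doubling, every such sequence has a convergent subsequence. Tangents are unbounded proper geodesic spaces, so a tangent which is a one-dimensional manifold is a line or a half-line. We put
\[
\Reg\coloneqq\{x\in X:\Tan(X,x)=\{(\R,0)\}\}.
\]
By the scaling and stability properties of the measure contraction property \cite{Ohta}, every tangent of an $MCP(K,N)$-space carries a measure of full support which makes it an $MCP(-1,N)$-space.

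\section{One-dimensionality below dimension two}
Our starting point is the following result.

\begin{theorem*}[{\cite[Theorems 3.1 and 3.5]{Schultz}}]
Suppose that $(X,d,\m)$ satisfies \M, or that it is an $MCP(K,N)$-space satisfying \Mac. If some ball of $X$ is isometric to an open interval, then $X$ is a one-dimensional manifold.
\end{theorem*}

Under the curvature bound, the interval can be replaced by any set of positive measure that is less than two-dimensional.

\begin{theorem}\label{main}
Let $(X,d,\m)$ be an $MCP(K,N)$-space satisfying \Mac. Suppose that there is a set $E\subset X$ with $\m(E)>0$ which has one of the following properties:
\begin{enumerate}
\item $\Ha^2(E)=0$;
\item for every $x\in E$ there is some $(Y,y)\in\Tan(X,x)$ with $\Ha^2(Y)=0$.
\end{enumerate}
Then $X$ is a one-dimensional manifold.
\end{theorem}

\begin{corollary}\label{maincor}
Let $(X,d,\m)$ be an essentially non-branching $MCP(K,N)$-space or a very strict $CD(K,N)$-space. If $X$ is not a one-dimensional manifold, then $\m\ll\Ha^2$, and at $\m$-almost every point every tangent has positive $\Ha^2$-measure.
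\end{corollary}

The main ingredient needs no assumption on optimal maps or on branching.

\begin{theorem}\label{gap}
Let $(X,d,\m)$ be an $MCP(K,N)$-space.
\begin{enumerate}
\item The set $\Reg$ is covered by countably many geodesics.
\item If $\Ha^2(E)=0$, then $\m(E\setminus\Reg)=0$.
\item At $\m$-almost every $x\notin\Reg$, every tangent has positive $\Ha^2$-measure.
\item If $U$ is open and $\m(U\setminus\Reg)=0$, then $U$ is a one-dimensional manifold.
\end{enumerate}
\end{theorem}

An $MCP(K,N)$-space has Hausdorff dimension at most $N$ \cite{Ohta}. Hence parts (2) and (4) give the following.

\begin{corollary}\label{gapcor}
In an $MCP(K,N)$-space, every open set $U$ with $\Ha^2(U)=0$ is a one-dimensional manifold. In particular, every $MCP(K,N)$-space with $N<2$ is a one-dimensional manifold.
\end{corollary}

\begin{remark}
The Euclidean plane shows that $\Ha^2(E)=0$ cannot be relaxed to $\Ha^2(E)<\infty$ in Theorem \ref{main}. There is no further gap in the possible Hausdorff dimensions, since every real number larger than two is the dimension of a Ricci limit space \cite{PW}. The condition \Mac{} cannot be dropped from Theorem \ref{main}, by \cite{KR,Mag}. Nor can the curvature bound. Indeed, equip $\R^2$ with $\m=\Le^2+\Ha^s|_E$, where $E$ is compact, $0<\Ha^s(E)<\infty$ and $1<s<2$. Then $\m$ vanishes on rectifiable curves, so \Uq{} holds by \cite{GM}.
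\end{remark}

Our method does not decide the topological analogue of Corollary \ref{gapcor}.

\begin{question}
Is every $MCP(K,N)$-space of topological dimension one a manifold?
\end{question}

We begin the proofs with the passage from local to global. Let $\Cut$ be the set of \emph{local cut points}, that is, of points $x$ for which $B(x,r)\setminus\{x\}$ is disconnected for some $r>0$. Under curvature bounds such points were studied by Watanabe \cite{Watanabe}.

\begin{theorem}\label{cut}
Each of the following implies that $X$ is a one-dimensional manifold:
\begin{enumerate}[\upshape(a)]
\item \M{} holds and $\m(\Cut)>0$;
\item $MCP(K,N)$ and \Mac{} hold, and $\m(\Cut)>0$;
\item \Uq{} holds and $\Cut\ne\varnothing$.
\end{enumerate}
\end{theorem}

An open set isometric to an open interval consists of local cut points. Thus (a) and (b) contain the theorem quoted above. By Lemma \ref{tancut} below, (c) contains \cite[Theorem 3.10]{Schultz}.

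Suppose that $B(x,2r)\setminus\{x\}$ is split into two disjoint non-empty open sets. We call their intersections $S_-,S_+$ with $B(x,r)$ the \emph{sides} of $x$. A geodesic from $x$ to a point of one of the two sets stays in that set after leaving $x$. So the sides are non-empty, and $r$ may be decreased. We always take $r<1$.

\begin{lemma}\label{sides}
The following hold.
\begin{enumerate}[\upshape(i)]
\item Every geodesic from $a\in S_-$ to $b\in S_+$ passes through $x$.
\item The set $\Cut$ is covered by countably many geodesics.
\item Let $\gamma\colon[0,2r]\to X$ be a unit speed geodesic starting from $x$ such that $\gamma((0,2r))$ is open. Then either $B(x,2r)=\gamma([0,2r))$, or $x\in\Cut$ and $\gamma((0,r))$ is a side of $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
The geodesic in (i) has length less than $2r$, so it stays in $B(x,2r)$. By connectedness it meets $x$. For (ii), choose one geodesic between each two points of a countable dense set and use (i). For (iii), note that $\gamma((0,2r))$ is also closed in $B(x,2r)\setminus\{x\}$.
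\end{proof}

The next lemma adapts the transport arguments of \cite{Schultz}.

\begin{lemma}\label{interval}
Let $S_\pm\subset B(x,r)$ be the sides of $x\in\Cut$. Assume that \Uq{} holds. Alternatively, assume that $d_x$ is injective on a compact set $A\subset S_-$ of positive measure, and that either \M{} holds or both $MCP(K,N)$ and \Mac{} hold. Then $B(x,r)$ is isometric to an interval.
\end{lemma}
\begin{proof}
We claim that $d_x$ is injective on $S_+$. Suppose that $y\ne y'$ are points of $S_+$ with $d_x(y)=d_x(y')=l$. Let $\mu_0=\m|_A/\m(A)$, where under \Uq{} the set $A\subset S_-$ is any compact set of positive measure. By Lemma \ref{sides}(i), all plans from $\mu_0$ to $\frac12(\delta_y+\delta_{y'})$ have the same cost. The product plan is not induced by a map, which settles the case \Uq.

In the other cases, take disjoint closed balls $W,W'\subset S_+$ of radius $2\varepsilon<1$ about $y,y'$, and put $J=((1-\varepsilon)l,l)$. We construct probability measures $\nu$ on $W$ and $\nu'$ on $W'$ whose images under $d_x$ are both the normalised Lebesgue measure on $J$. Under \M, take the normalised length measures on the final parts of geodesics from $x$ to $y$ and $y'$.

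Under $MCP(K,N)$ we need $\nu,\nu'\ll\m$. Let $\tau=(d_x)_\#(\m|_{B(y,\varepsilon)})$, and let $Z\subset\R$ be a Borel set with $\m(W\cap d_x^{-1}(Z))=0$. A geodesic from $x$ to $B(y,\varepsilon)$ lies in $W$ at all times $t\in[1-\varepsilon,1]$. So \eqref{mcp} gives $\tau(\{s:ts\in Z\})=0$ for these $t$. By Fubini's theorem, $\Le^1(Z\cap[(1-\varepsilon)s,s])=0$ for $\tau$-almost every $s$. As $l\in\spt\tau$, it follows that $\Le^1(Z\cap J)=0$. Hence the normalised Lebesgue measure on $J$ has a density $g$ with respect to $(d_x)_\#(\m|_W)$, and we take $\nu=(g\circ d_x)\m|_W$. The measure $\nu'$ is defined in the same way.

Let $\sigma$ be an optimal plan from $\mu_0$ to $\mu_1=\frac12(\nu+\nu')$ induced by a map $T$. For $(a,b)\in\spt\sigma$ write $s=d_x(a)$ and $t=d_x(b)$. The cost is $(s+t)^2$, so \eqref{mono} gives $(s-s')(t-t')\le0$ for any two such pairs. Thus all but countably many values of $t$ occur with only one value of $s$. The exceptional values are negligible, because the law of $t$ has no atoms. On a set of full $\sigma$-measure, therefore, $t$ determines $s$, which determines $a$, which determines $b=T(a)$. This is impossible, since almost every $t\in J$ occurs in that set both with $b\in W$ and with $b\in W'$. The claim follows.

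The open set $S_+$ contains a compact set of positive measure. Exchanging the sides, we see that $d_x$ is injective on $S_-$ too. Of two points on the same side, the one nearer to $x$ then lies on a geodesic from $x$ to the other. So the function equal to $\pm d_x$ on $S_\pm\cup\{x\}$ is an isometry onto an interval.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cut}]
Let $\mathcal M$ be the open set of centres of balls isometric to intervals. In case (c), Lemma \ref{interval} shows that $\mathcal M\ne\varnothing$. In cases (a) and (b) the measure $\m$ has no atoms, since no map sends a Dirac mass to the normalised measure of a ball. By Lemma \ref{sides}(ii), some geodesic segment $G$ satisfies $\m(\Cut\cap G)>0$. Choose $x\in\Cut\cap\spt(\m|_G)$, with sides $S_\pm\subset B(x,r)$. The set $G\cap B(x,r)\setminus\{x\}$ consists of at most two arcs, and one of them has positive measure. This arc lies in one side, and $d_x$ is injective on it. So $x\in\mathcal M$ by Lemma \ref{interval}.

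Suppose that $\mathcal M\neq X$. Follow a geodesic from $\mathcal M$ to its complement up to its first point $w\notin\mathcal M$. The interior of this geodesic lies in $\mathcal M$, and hence is open in $X$. By Lemma \ref{sides}(iii), either a ball about $w$ is a half-open interval, or $w\in\Cut$ has a side on which $d_w$ is injective. In the second case Lemma \ref{interval} applies. In both cases $w\in\mathcal M$, a contradiction.
\end{proof}

The second blow-up in the next proof is taken from the proof of \cite[Theorem 3.10]{Schultz}.

\begin{lemma}\label{tancut}
Let $X$ be locally doubling. Suppose that all tangents at $x$ are one-dimensional manifolds, and that one of them is not $([0,\infty),0)$. Then $x\in\Reg\cap\Cut$. In particular, $\Reg\subset\Cut$.
\end{lemma}
\begin{proof}
In some tangent, obtained along $r_j\to0$, the base point is the midpoint of a non-trivial segment. Join points of $X$ approximating its ends by geodesics $\eta^j$. Geodesics in the tangent are unique, so $s_j\coloneqq\dist(x,\eta^j)=o(r_j)$, while the ends of $\eta^j$ are at distance comparable to $r_j$ from $x$. If $s_j>0$ for infinitely many $j$, then a subsequence of $(X,d/s_j,x)$ converges to a tangent containing a full line at distance one from the base point. This is impossible in a line or a half-line. So $x=\gamma(0)$ is an interior point of a unit speed geodesic $\gamma$.

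Every tangent now contains the line obtained by blowing up $\gamma$, and must equal it. Thus $x\in\Reg$, and $\dist(y,\gamma)=o(d_x(y))$ as $y\to x$. For small $r$, each $y\in B(x,r)\setminus\{x\}$ therefore satisfies $d(y,\gamma(\pm d_x(y)))<\frac12d_x(y)$ for exactly one choice of sign. This splits the punctured ball into two non-empty open sets.
\end{proof}

We turn to Theorem \ref{gap}. Until the end of its proof, $X$ is an $MCP(K,N)$-space. Differentiating the contraction inequality is a known way to obtain Laplacian comparison; see \cite{Gigli,CM2}. The following form needs no differential structure.

\begin{lemma}\label{radial}
For each $p\in X$ there is a linear map $b_p$ from locally Lipschitz functions on $X$ to $L^\infty(\Omega_p,\m)$ with the following properties.
\begin{enumerate}[\upshape(i)]
\item $b_pd_p=1$, $|b_pg|\le\mathrm{Lip}(g)$, and $b_pg=0$ almost everywhere outside $\spt g$.
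\item $b_p(\Phi\circ g)=\sum_i(\partial_i\Phi\circ g)\,b_pg_i$ for $g=(g_1,\dots,g_k)$ and $\Phi\in C^1(\R^k)$.
\item For every Lipschitz $\varphi\ge0$ with compact support in $\Omega_p$,
\[-\int b_p\varphi\d\m\le n\int\frac{\varphi}{d_p}\d\m.\]
\item There is a Radon measure $\nu_p$ on $\Omega_p$ such that $|\int b_p\varphi\d\m|\le\int|\varphi|\d\nu_p$ for every Lipschitz $\varphi$ with compact support in $\Omega_p$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\{\pi_y\}$ be the disintegration of $\pi^p$ with respect to $e_1$, and set
\[
b^tg(y)=\int\frac{g(y)-g(\gamma_t)}{(1-t)d_p(y)}\d\pi_y(\gamma),\qquad y\in\Omega_p,\ t\in(0,1).
\]
The denominator equals $d(y,\gamma_t)$, so $|b^tg|$ is bounded by the Lipschitz constant of $g$ on $B(p,1)$. Fix a sequence $t_i\nearrow1$ and a non-principal ultrafilter. Let $b_pg$ be the weak$^*$ limit of $b^{t_i}g$ along the ultrafilter. Linearity and (i) follow at once. By Taylor's formula, $b^t(\Phi\circ g)-\sum_i(\partial_i\Phi\circ g)b^tg_i\to0$ uniformly as $t\to1$, which gives (ii).

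For $\varphi$ as in (iii), the bound \eqref{mcp} gives
\[
\int d_p\,b^t\varphi\d\m\ge\frac{1-t^{-n}}{1-t}\int\varphi\d\m,
\qquad\text{so}\qquad \int d_p\,b_p\varphi\d\m\ge-n\int\varphi\d\m.
\]
Apply this to $\varphi/d_p$ and use $b_p\varphi=\varphi/d_p+d_p\,b_p(\varphi/d_p)$ to obtain (iii). Finally, the linear functional $\varphi\mapsto\int(b_p\varphi+n\varphi/d_p)\d\m$ is positive by (iii), so it is represented by a Radon measure on $\Omega_p$. Adding $nd_p^{-1}\m$ to this measure gives $\nu_p$.
\end{proof}

We fix these operators, and apply them to vector valued maps componentwise. For $p,q\in X$ and a Lipschitz map $F\colon X\to\R^2$, let
\[
D(p,q,F)\coloneqq\{x\in\Omega_p\cap\Omega_q:\det(b_pF(x),b_qF(x))\ne0\}.
\]
This Borel set is defined up to an $\m$-null set.

\begin{definition}
A Borel set $E$ has \emph{rank one} if $\m(E\cap D(p,q,F))=0$ for all $p,q$ and $F$.
\end{definition}

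We need the planar case of \cite[Corollary 1.12]{DPR}. \emph{Let $T_1,T_2$ be finite $\R^2$-valued measures on $\R^2$ whose distributional divergences are finite measures. Let $\mu$ be a finite positive measure such that $\mu\ll|T_i|$ for $i=1,2$, and such that the two vectors $\mathrm{d}T_i/\mathrm{d}|T_i|$ span $\R^2$ at $\mu$-almost every point. Then $\mu\ll\Le^2$.} We apply it through a Lipschitz map, following the idea of \cite{DPMR,GP}.

\begin{proposition}\label{ranktwo}
Let $D=D(p,q,F)$. Then $\m|_D\ll\Ha^2$, and at $\m$-almost every $x\in D$ every tangent has positive $\Ha^2$-measure.
\end{proposition}
\begin{proof}
Let $\psi\ge0$ be Lipschitz with compact support in $\Omega_p\cap\Omega_q$, and let $\zeta\in C^1_c(\R^2)$. Lemma \ref{radial}(ii) and (iv), applied to $\psi\cdot(\zeta\circ F)$, give
\begin{equation}\label{div}
\Big|\int\psi\,(\nabla\zeta\circ F)\cdot b_pF\d\m\Big|\le\|\zeta\|_\infty\Big(\int\psi\d\nu_p+\int|b_p\psi|\d\m\Big),
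\end{equation}
and likewise for $q$. Let $v_1,v_2$ be the standard basis of $\R^2$.

Suppose that the first claim fails. Then there is a compact set $A\subset D$ with $\m(A)>0$ and $\Ha^2(A)=0$. After shrinking $A$ and composing $F$ with an invertible linear map, we have $|b_pF-v_1|+|b_qF-v_2|\le\frac14$ on $A$. Choose $\psi$ with $\psi=1$ on $A$ and $\int_{X\setminus A}\psi(|b_pF|+|b_qF|)\d\m\le\frac14\m(A)$. Put
\[
\mu=F_\#(\m|_A),\qquad T_1=F_\#(\psi\,b_pF\,\m),\qquad T_2=F_\#(\psi\,b_qF\,\m).
\]
By \eqref{div}, the divergences of $T_1$ and $T_2$ are finite measures. In the total variation norm,
\[
\|T_1-v_1\mu\|+\|T_2-v_2\mu\|\le\tfrac12\|\mu\|.
\]
Let $\tau_i$ be the density of the absolutely continuous part of $T_i$ with respect to $\mu$. Then $G=\{|\tau_1-v_1|+|\tau_2-v_2|<1\}$ has positive $\mu$-measure, and $\tau_1,\tau_2$ are independent on $G$. Moreover $\mu|_G\ll|T_i|$, and $\mathrm{d}T_i/\mathrm{d}|T_i|=\tau_i/|\tau_i|$ at $\mu$-almost every point of $G$. Hence $\mu|_G\ll\Le^2$. This is a contradiction, since $\mu$ is concentrated on the Lebesgue null set $F(A)$.

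For the second claim, let $x\in D$ be a Lebesgue point of $b_pF$ and $b_qF$ at which $(\nu_p+\nu_q)(B(x,r))=O(\m(B(x,r)))$ as $r\to0$. Almost every point of $D$ has these properties. After an affine change of $F$, we have $F(x)=0$, $b_pF(x)=v_1$ and $b_qF(x)=v_2$. Let $(X,d/r_j,x)\to(Y,y)$, and set
\[
F_j=F/r_j,\qquad \psi_j=(1-d_x/r_j)_+,\qquad \mu_j=\frac{(F_j)_\#(\psi_j\m)}{\int\psi_j\d\m}.
\]
Along a subsequence, the maps $F_j$ converge to a Lipschitz map $F_\infty\colon Y\to\R^2$, and the measures $\mu_j$ converge weakly to a probability measure $\mu_\infty$ on $F_\infty(\bar B(y,1))$. Applying \eqref{div} to $F_j$ and $\psi_j$, multiplying by $r_j$ and using doubling, we get for large $j$
\[
\Big|\int\psi_j(\nabla\zeta\circ F_j)\cdot b_pF\d\m\Big|
\le\|\zeta\|_\infty\big(r_j\nu_p(B(x,r_j))+\m(\bar B(x,r_j))\big)\le C\|\zeta\|_\infty\int\psi_j\d\m.
\]
Since $x$ is a Lebesgue point, this gives $|\int\partial_1\zeta\d\mu_\infty|\le C\|\zeta\|_\infty$. Using $q$, we get the same bound for $\partial_2\zeta$. Thus $\mu_\infty$ has a density of bounded variation with respect to $\Le^2$. It follows that $\Le^2(F_\infty(Y))>0$, and so $\Ha^2(Y)>0$.
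\end{proof}

The next proposition is the key step. For points $p,q$ of a metric space, let $\Ex=d_p+d_q-d(p,q)\ge0$ be the excess function, and let $I(p,q)=\{\Ex=0\}$. We compare $\Ex$ with a radial barrier, as in the classical arguments of Calabi \cite{Calabi} and of Abresch and Gromoll \cite{AG}. In general this shows only that $\Ex$ is small near $I(p,q)$. In rank one it shows that $\Ex$ vanishes there.

\begin{proposition}\label{maximum}
Let $E$ have rank one, and let $x\in X$ be a density point of $E$. Then, for every tangent $Y$ at $x$ and all $p,q\in Y$, the set $I(p,q)\setminus\{p,q\}$ is open in $Y$.
\end{proposition}
\begin{proof}
Let $w\in I(p,q)\setminus\{p,q\}$ and $\rho=\frac14\min\{d(w,p),d(w,q)\}$. Suppose that some $z\in B(w,\rho)$ has $\Ex(z)>0$. Then there is $\delta\in(0,\rho)$ such that
\begin{equation}\label{config}
d(z,w)<\rho,\qquad d(z,p),\,d(z,q)>3\rho,\qquad \Ex(z)>3\delta.
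\end{equation}
Put $\Lambda=3n/\delta$ and $c=e^{-\Lambda d(z,w)}-e^{-\Lambda\rho}>0$.

Let $X_j=(X,d/r_j,x)$ converge to $Y$, and choose points of $X_j$ converging to $p,q,z,w$. We keep the same letters for these points, and from now on we measure distances in $X_j$. For large $j$ the inequalities \eqref{config} hold in $X_j$, and $\Ex(w)\to0$ as $j\to\infty$. We also multiply the operators $b_p,b_q,b_z$ by $r_j$. Then Lemma \ref{radial}(i)--(iii) hold in $X_j$ with the same $n$, on punctured balls of radius $1/r_j$. Define
\[
h=e^{-\Lambda d_z}-e^{-\Lambda\rho}-\Lambda\Ex,\qquad\varphi=(h_+)^2,\qquad V=b_p+b_q+b_z.
\]
Where $h>0$ we have $d_z<\rho$ and $\Ex<1/\Lambda<\delta$. As $\Ex$ is $2$-Lipschitz, \eqref{config} shows that $d_p,d_q,d_z\ge\delta$ on $\spt\varphi$. Hence, for large $j$, Lemma \ref{radial}(iii) gives
\begin{equation}\label{upper}
-\int V\varphi\d\m\le\frac{3n}{\delta}\int\varphi\d\m=\Lambda\int\varphi\d\m.
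\end{equation}

We now compute $Vh$ almost everywhere on $E\cap\{h>0\}$. For $a,a'\in\{p,q,z\}$, the rank one condition for $b_a$, $b_z$ and $F=(d_{a'},d_z)$ reads
\[
b_ad_{a'}=(b_ad_z)(b_zd_{a'}).
\]
For $a'=a$ the left hand side equals one, and both factors on the right lie in $[-1,1]$. Thus $s_a\coloneqq b_ad_z=b_zd_a\in\{-1,1\}$, and $b_ad_{a'}=s_as_{a'}$ with $s_z=1$. Writing $k=s_p+s_q\in\{-2,0,2\}$, we obtain $Vd_z=k+1$ and $V\Ex=k(k+1)$. Checking the three values of $k$ gives
\[
-Vh=\Lambda(k+1)(k+e^{-\Lambda d_z})\ge\Lambda e^{-\Lambda d_z}\ge\Lambda h.
\]
Hence $-V\varphi=-2h_+Vh\ge2\Lambda\varphi$ almost everywhere on $E\cap\{h>0\}$.

The function $h$ is $3\Lambda$-Lipschitz and $h\le1$. So $|V\varphi|\le18\Lambda$, and $-V\varphi\ge2\Lambda\varphi-20\Lambda$ almost everywhere on $\{h>0\}\setminus E$. Both $\varphi$ and $V\varphi$ vanish almost everywhere on $\{h\le0\}$. Integrating and comparing with \eqref{upper}, we conclude that
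\begin{equation}\label{key}
\int\varphi\d\m\le20\,\m(B(z,\rho)\setminus E).
\end{equation}

Fix $R$ so that $B(z,\rho)\subset B(x,R)$ in $X_j$ for all large $j$. As $x$ is a density point of $E$, the right hand side of \eqref{key} is $o(\m(B(x,R)))$ as $j\to\infty$. On the other hand $h(w)\to c$, so $\varphi\ge c^2/4$ on $B(w,c/(12\Lambda))$ for large $j$. By doubling, the left hand side is at least a fixed positive multiple of $\m(B(x,R))$. This is a contradiction.
\end{proof}

To use this, we say that a space has a \emph{fork} at $w$ if $w$ is an interior point of a geodesic $\gamma$ and there is a point $z$ with $d(z,w)=\dist(z,\gamma)>0$. A geodesic $\beta$ from $w$ to $z$ then satisfies $\dist(\beta_t,\gamma)=d(\beta_t,w)$ for all $t$. Blowing up $\gamma$ and $\beta$, we see that every tangent at $w$ has a fork too.

\begin{lemma}\label{fork}
Let $Y$ be a proper geodesic space with more than one point.
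\begin{enumerate}[\upshape(i)]
\item If $I(p,q)\setminus\{p,q\}$ is open for all $p,q\in Y$, then $Y$ has no forks.
\item If $Y$ has no fork at any point of an open set $U$, then $U$ is a one-dimensional manifold.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Given a fork, choose $p,q\in\gamma$ on opposite sides of $w$ with $d(p,q)<d(z,w)$. The geodesic $\beta$ avoids $p$ and $q$. Its intersection with $I(p,q)$ is therefore open and closed in $\beta$, and contains $w$. Hence $z\in I(p,q)$, and $d(z,p)\le d(p,q)<\dist(z,\gamma)$, which is absurd.

(ii) Let $x\in U$ be an interior point of a geodesic $\gamma$. If $z$ is close to $x$, then any nearest point to $z$ on $\gamma$ is an interior point of $\gamma$ and lies in $U$. There is no fork there, so $z\in\gamma$. Thus $\gamma$ is a neighbourhood of $x$. Now let $x\in U$ be arbitrary, and take a short geodesic starting from $x$. Its interior is open, by what we have just shown. By Lemma \ref{sides}(iii) and (i), either a ball about $x$ is a half-open interval, or $x$ is an interior point of a geodesic and the previous case applies.
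\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
Part (1) follows from Lemmas \ref{tancut} and \ref{sides}(ii).

Let $E$ have rank one, and let $x$ be a density point of $E$. By Proposition \ref{maximum} and Lemma \ref{fork}, the tangents at $x$ have no forks and are one-dimensional manifolds. In particular, $X$ has no fork at $x$. If $x$ is also an interior point of a geodesic, then every tangent contains a line, so $x\in\Reg$. Almost every point of $E$ has both properties. Therefore
\begin{equation}\label{rankone}
\m(E\setminus\Reg)=0\quad\text{for every set $E$ of rank one.}
\end{equation}

An $\Ha^2$-null set is contained in an $\Ha^2$-null Borel set, which has rank one by Proposition \ref{ranktwo}. This proves (2). For (3), let $S$ be the set of points with an $\Ha^2$-null tangent. Let $E\supset S$ be a Borel hull, so that $\m(E\cap D)=\m(S\cap D)$ for all Borel sets $D$. By Proposition \ref{ranktwo}, $E$ has rank one, and \eqref{rankone} applies.

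For (4), let $E$ be the union of the geodesics in (1). It is $\Ha^2$-null, so it has rank one. Every point of $U$ is a density point of $E$. Hence $X$ has no fork at any point of $U$, and Lemma \ref{fork}(ii) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{gap}(2) or (3), we have $\m(\Reg)>0$. Then $\m(\Cut)>0$ by Lemma \ref{tancut}, and Theorem \ref{cut}(b) applies.
\end{proof}

When optimal plans are unique, information at one point is enough. The next theorem replaces the assumption $\Tan(X,x)=\{(\R,0)\}$ of \cite[Corollary 3.11]{Schultz} by a bound on the size of the tangents.

\begin{theorem}\label{point}
Let $(X,d,\m)$ be an essentially non-branching $MCP(K,N)$-space. Suppose that there is a point $x$ at which every tangent is $\Ha^2$-null, and that $\Tan(X,x)\ne\{([0,\infty),0)\}$. Then $X$ is a one-dimensional manifold.
\end{theorem}
\begin{proof}
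Each tangent at $x$ is an $MCP(-1,N)$-space for a suitable measure, so it is a one-dimensional manifold by Corollary \ref{gapcor}. Lemma \ref{tancut} gives $x\in\Cut$, and Theorem \ref{cut}(c) applies.
\end{proof}

The half-line has to be excluded, since it is the tangent at the tip of the metric horn in \cite[Example 8.77]{CC}, which is a Ricci limit space.

Finally, we show that Theorem \ref{point} fails for very strict $CD(K,N)$-spaces, even if $x\in\Reg$. In particular, the set $E$ in Theorem \ref{main}(2) cannot be replaced by one point. The metric space is a cusp as in \cite[Example 3.12]{Schultz}. The form of the measure and the idea of the interpolation come from Magnabosco's proof of the $CD(0,N)$-condition for such spaces \cite{Mag}. The choice of the plan by a second minimisation follows Rajala \cite{Rajala2016}. What has to be shown here is concavity at all times and for all weights.

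\begin{example}[A very strict $CD(0,7)$-space with $\Reg\neq\varnothing$ that is not one-dimensional]\label{cusp}
Let $f(x)=\kappa x^2/2$, where $\kappa>0$ is a sufficiently small absolute constant. Equip
\[
X=\{(x,y)\in\R^2:|x|\le1,\ |y|\le f(x)\}
\]
with the distance $d$ of the supremum norm and with the finite measure
\[
\m=w\Le^2|_X,\qquad w=\frac{e^{-u^2}}{f(x)},\qquad u=\frac{y}{f(x)}.
\]
Clearly $\Tan(X,0)=\{(\R,0)\}$, and $X$ is not a one-dimensional manifold. We prove that it is geodesic and satisfies the very strict $CD(0,7)$-condition. Below, $C$ denotes constants independent of $\kappa$, dots are derivatives in $t$, and $\|\cdot\|$ is the norm of $C^2([0,1])$.

\smallskip\noindent\emph{Step 1: the geodesics.}
For $(x_0,y_0),(x_1,y_1)\in X\setminus\{0\}$ put $\xi=x_1-x_0$, $\eta=y_1-y_0$, $x_t=x_0+t\xi$, $f_t=f(x_t)$, and $u_i=y_i/f_i$ for $i=0,1$. Fix a smooth function $\chi\colon\R\to[0,1]$ equal to one on $[-\frac14,\frac14]$ and to zero outside $(-\frac12,\frac12)$. Define $\gamma_t=(x_t,y_t)$ by
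\[
\bar y_t=y_0+t\eta,\qquad \hat y_t=f_t\big((1-t)u_0+tu_1\big),\qquad y_t=\bar y_t+\chi(\eta/\xi)(\hat y_t-\bar y_t),
\]
with $y_t=\bar y_t$ if $\xi=0$. Let $\alpha_t=\partial y_t/\partial y_0$ and $\beta_t=\partial y_t/\partial y_1$. If $|\eta|\ge|\xi|$, then $\gamma$ is affine, $\alpha_t=1-t$ and $\beta_t=t$. We claim the following.
\begin{enumerate}[(G1)]
\item The curve $\gamma$ lies in $X$, and either it is affine or $|\dot y|<|\xi|$ throughout. In particular $\gamma\in\geo(X)$, and by compactness $X$ is geodesic.
\item $\alpha_t,\beta_t>0$ whenever $0<t<1$ and $x_t\ne0$.
\item For every $\lambda>0$, the function $\big(w(\gamma_t)(\alpha_t+\lambda\beta_t)\big)^{1/6}$, extended by continuity if $x_t=0$, is concave on $[0,1]$.
\end{enumerate}
Constant curves are trivial. Write $u_t=y_t/f_t$.

Suppose first that $|\eta|\le|\xi|/4$ and $\xi\neq0$, so that $y_t=\hat y_t$ and $u_t$ is affine. We have $f_i(u_1-u_0)=\eta-(f_1-f_0)u_{1-i}$ for $i=0,1$. Since $f$ is convex and $|f'|\le\kappa$, this gives $|\dot y|\le|\eta|+2\kappa|\xi|<|\xi|$. Further, $\alpha_t=(1-t)f_t/f_0$ and $\beta_t=tf_t/f_1$, so
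\[
w(\gamma_t)(\alpha_t+\lambda\beta_t)=\big(e^{-u_t^2/2}\big)^2\Big(\frac{1-t}{f_0}+\frac{\lambda t}{f_1}\Big).
\]
As $|u_t|\le1$, this is a product of three positive concave functions. So its cube root is concave, and (G1)--(G3) follow.

Now suppose that $|\eta|>|\xi|/4$, and put $\delta=|\eta|/f_0$. From $|\eta|\le f_0+f_1\le2f_0+4\kappa|\eta|$ we get $\delta\le3$. The function $g_t=f_t/f_0$ satisfies $g_0=1$, $|\dot g|\le4\kappa\delta$ and $|\ddot g|\le16\kappa\delta^2$. The functions
\[
P_t=(1-t)(g_t-1),\qquad Q_t=t(g_t/g_1-1)
\]
vanish at $t=0,1$, and $\|P\|,\|Q\|\le C\kappa\delta$. Differentiating $P_t+Q_t=g_t(1-t+t/g_1)-1$ twice gives $\|P+Q\|\le C\kappa\delta^2$. Since $\hat y-\bar y=y_0(P+Q)+\eta Q$, we obtain
\begin{equation}\label{close}
\|y-\bar y\|\le\|\hat y-\bar y\|\le C\kappa\delta^2f_0=C\kappa\delta|\eta|.
\end{equation}
Thus $|\dot y|>\kappa|\xi|$, so the functions $f_t\pm y_t$ are monotone, and $\gamma$ stays in $X$. If $\chi(\eta/\xi)\neq0$, then $|\eta|<|\xi|/2$, and \eqref{close} gives $|\dot y|<|\xi|$. This proves (G1). For $\xi\neq0$ we have
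\[
\beta=t+\chi Q+\chi'\,\frac{\hat y-\bar y}{\xi},\qquad\alpha+\beta=1+\chi(P+Q),
\]
where $\chi$ and $\chi'$ are evaluated at $\eta/\xi$, and $\chi'=0$ unless $|\eta|\le|\xi|/2$. Hence, whether or not $\xi=0$,
\begin{equation}\label{ab}
\|\alpha-(1-t)\|+\|\beta-t\|\le C\kappa\delta,\qquad\|\alpha+\beta-1\|\le C\kappa\delta^2.
\end{equation}
These differences vanish at $t=0,1$, which gives (G2).

By \eqref{close} and the bounds on $g$, we have $\big||\dot u|-\delta\big|\le C\kappa\delta$ and $|\ddot u|\le C\kappa\delta^2$. Therefore $\omega_t=\log w(\gamma_t)=-u_t^2-\log f_t$ satisfies $|\dot\omega|\le(2+C\kappa)\delta$ and $\ddot\omega\le-(2-C\kappa)\delta^2$, so
\begin{equation}\label{omega}
\ddot\omega+\tfrac14\dot\omega^2\le-(1-C\kappa)\delta^2.
\end{equation}
Let $j=\alpha+\lambda\beta$ and $\vartheta=\log j$. We show that
\begin{equation}\label{theta}
\ddot\vartheta+\tfrac12\dot\vartheta^2=j^{-2}\big(j\ddot j-\tfrac12\dot j^2\big)\le C\kappa\delta^2.
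\end{equation}
The bounds \eqref{ab} are symmetric in $\alpha$ and $\beta$ up to reversing time, and $j$ may be multiplied by a constant. So we may assume that $\lambda=1-\varepsilon\le1$. Then $j=(\alpha+\beta)-\varepsilon\beta\in(0,2]$, and \eqref{ab} gives
\[
|\dot j+\varepsilon|+|\ddot j|\le C\kappa(\delta\varepsilon+\delta^2),\qquad\text{whence}\qquad
j\ddot j-\tfrac12\dot j^2\le C\kappa\delta^2-\tfrac18\varepsilon^2.
\]
If $\varepsilon\ge\frac12$, the last expression is negative. Otherwise $j\ge\frac14$. This proves \eqref{theta}. Since $\frac16(\dot\omega+\dot\vartheta)^2\le\frac14\dot\omega^2+\frac12\dot\vartheta^2$, adding \eqref{omega} and \eqref{theta} shows that $e^{(\omega+\vartheta)/6}$ is concave. This is (G3).

\smallskip\noindent\emph{Step 2: the plan.}
Let $\mu_0,\mu_1\ll\m$. By Kantorovich duality there are continuous functions $\phi_0,\phi_1$ with $\phi_0(a)+\phi_1(b)\le d^2(a,b)$, such that a plan is optimal exactly when it is concentrated on the closed set $\Gamma_0$ where equality holds. Any two pairs in $\Gamma_0$ satisfy \eqref{mono}. Let $\sigma$ be a plan minimising the lower semicontinuous cost that equals $\xi^2+\eta^2$ on $\Gamma_0$ and $+\infty$ elsewhere. Its cost is finite, so it is concentrated on a Borel set $\Gamma\subset\Gamma_0\cap(X\setminus\{0\})^2$ which is cyclically monotone for this cost \cite[Theorem 6.1.4]{AGS}. Let $\pi$ be the image of $\sigma$ under the selection of geodesics from Step 1.

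If two pairs in $\Gamma$ have the same $x_0$ and the same $x_1$, and both satisfy $|\eta|\le|\xi|$, then
\begin{equation}\label{second}
(y_0-y_0')(y_1-y_1')\ge0.
\end{equation}
Otherwise $y_1'-y_0$ and $y_1-y_0'$ lie between $\eta$ and $\eta'$. Exchanging the targets then leaves both distances equal to $|\xi|$, so the new pairs belong to $\Gamma_0$, and it strictly lowers the second cost. The same statement holds with the roles of $x$ and $y$ exchanged.

We deduce that, for $t\in(0,1)$, two geodesics $\gamma,\gamma'$ selected from $\Gamma$ coincide if $\gamma_t=\gamma'_t\ne0$. By \eqref{mono} and the triangle inequality, they have the same length $l$, and $d(\gamma_0,\gamma_1')=l$. We may assume that $l>0$. Then one coordinate has the same constant velocity $\pm l$ along $\gamma|_{[0,t]}$ and along $\gamma'|_{[t,1]}$. By (G1) it has this velocity along both curves on all of $[0,1]$. So the two pairs share this coordinate at both ends. The other coordinate at time $t$ is strictly increasing in each of its two end values, by (G2) or by the formula for $x_t$. Now \eqref{second} shows that the pairs are equal.

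\smallskip\noindent\emph{Step 3: the densities.}
We split $\Gamma$ into countably many disjoint Borel pieces. On each piece we choose linear coordinates of determinant $\pm1$ such that the transport is monotone in the first coordinate, and monotone in the second when the first is fixed at both ends.
\begin{itemize}
\item The open set $\{|\eta|<|\xi|\}$ is a countable union of products of open sets. On each product use $(x,y)$, by \eqref{mono} and \eqref{second}.
\item On $\{|\xi|<|\eta|\}$ use $(y,x)$ in the same way.
\item On $\{\eta=\pm\xi\}$ use $(y\mp x,x)$. The first coordinate is preserved, and \eqref{mono} gives monotonicity in the second.
\end{itemize}
The marginals of $\sigma$ restricted to a piece are absolutely continuous. So the first coordinate is moved by the increasing rearrangement between two absolutely continuous measures on $\R$. This map is essentially invertible, and its derivative $\lambda_1$ lies in $(0,\infty)$ almost everywhere. Conditionally on the first coordinate, the same is true of the second, with a derivative $\lambda_2\in(0,\infty)$.

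The map $\gamma_0\mapsto\gamma_t$ is therefore triangular and increasing on each piece. An increasing function $S$ on $\R$ with $S'>0$ almost everywhere on $\{\varrho>0\}$ sends $\varrho\Le^1$ to an absolutely continuous measure, with density $\varrho(s)/S'(s)$ at $S(s)$ \cite{McCann}. We apply this to both coordinates and use Fubini's theorem. For a weight $F$, the part of $(e_t)_\#(F\pi)$ coming from one piece is then absolutely continuous, and its $\m$-density at $\gamma_t$ is $Fh/J_t$. Here $h=h(\gamma)$ is the Lebesgue density at $\gamma_0$ of the first marginal of the piece, and
\[
J_t=(1-t+t\lambda_1)\,w(\gamma_t)\,(\alpha_t+\lambda_2\beta_t).
\]
By (G3) and H\"older's inequality, $J_t^{1/7}$ is concave. For $t\in(0,1)$, different pieces give mutually singular measures by Step 2. Hence the density $\rho_t$ of $(e_t)_\#(F\pi)$ satisfies
\[
\int\rho_t^{6/7}\d\m=\int F^{6/7}h^{-1/7}J_t^{1/7}\d\pi.
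\]
At $t=0,1$ an overlap of the pieces can only increase the density, so the left hand side is at most the right hand side. The right hand side is concave on $[0,1]$, and therefore so is the left. This is the very strict $CD(0,7)$-condition.
\end{example}

\end{document}
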